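\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\newcommand{\ssm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\defeq}{:=}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\wgt}{\mathrm{wgt}}
\newcommand{\mean}{\mathcal{M}}

\begin{document}

\title[Power means and real zeros]
{Power means and real zeros in the Barrett--Johnson inequalities for totally nonnegative matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Barrett--Johnson inequalities concern the average of
$\det(A_{I_1,I_1}) \cdots \det(A_{I_r,I_r})$ over all ordered set partitions of $\{1,\dotsc,n\}$ with prescribed block sizes. They say that this average weakly decreases as the block sizes rise in the majorization order. Skandera and Soskin proved them for totally nonnegative matrices. We show that for these matrices the average may be replaced by the power mean of any order $p \geq 0$, but of no negative order, and that the means with two blocks are log-concave. We also show that
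$$
\sum_{I \subseteq \{1,\dotsc,n\}} \det(A_{I,I}) \det(B_{I^c,I^c})\, t^{|I|}
$$
has only real zeros when $A$ and $B$ are totally nonnegative, and that the same holds with any number of factors. This is the totally nonnegative analog of a theorem of Borcea and Br\"and\'en. It implies that the averages with two blocks satisfy exactly the same inequalities for totally nonnegative matrices as for positive semidefinite matrices. With three blocks, we show that this is false.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A real matrix is \emph{totally nonnegative} (TNN) if none of its minors is negative, and a Hermitian matrix is \emph{positive semidefinite} (HPSD) if none of its principal minors is negative. Neither class contains the other, yet their principal minors obey many of the same laws, among them the inequalities of Hadamard, Fischer, and Koteljanskii. (See, e.g., \cite{FJ}.)

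Let $A$ be an $n \times n$ matrix in one of these classes. For subsets $I, J$ of $[n] \defeq \{1,\dotsc,n\}$, write $A_{I,J}$ for the submatrix in rows $I$ and columns $J$, and write $I^c$ for $[n] \ssm I$. The empty minor is $1$. Given nonnegative integers $\lambda = (\lambda_1,\dotsc,\lambda_r)$ with sum $n$, let $\Pi(\lambda)$ be the set of \emph{ordered set partitions of type $\lambda$}, that is, sequences $(I_1,\dotsc,I_r)$ of disjoint subsets of $[n]$ with $|I_j| = \lambda_j$. For real $p \neq 0$ define the power mean
\begin{equation}\label{eq:mean}
\mean_p(A;\lambda) \defeq
\Bigg( \frac{1}{|\Pi(\lambda)|} \sum_{(I_1,\dotsc,I_r) \in \Pi(\lambda)}
\big( \det(A_{I_1,I_1}) \cdots \det(A_{I_r,I_r}) \big)^p \Bigg)^{1/p},
\end{equation}
where $A$ must be nonsingular if $p<0$. The limits as $p \to 0^+$ and $p \to \infty$ are the geometric mean $\mean_0(A;\lambda)$ and the maximum $\mean_\infty(A;\lambda)$ of the same products.

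Some inequalities among the arithmetic means $\mean_1$ are known in both settings. Barrett and Johnson~\cite{BJ} proved that real positive semidefinite matrices satisfy
\begin{equation}\label{eq:bj}
\mean_1(A;\lambda) \geq \mean_1(A;\mu)
\qquad \text{whenever $\lambda$ is majorized by $\mu$}.
\end{equation}
Skandera and Soskin~\cite{SS} proved (\ref{eq:bj}) for TNN matrices, using the Temperley--Lieb immanants of \cite{RS}. Vishwakarma~\cite{V} gave another proof, and Fallat and Vishwakarma~\cite{FV} derived related inequalities. Stembridge's conjecture~\cite{Stem} that monomial immanants are nonnegative on TNN matrices would describe all \emph{linear} inequalities among the numbers $\mean_1(A;\lambda)$. It has recently been proved for hooks~\cite{DWG} and for two-row shapes~\cite{MN}, and Pylyavskyy~\cite[\S 1.2]{P} reports that a preprint of Tang claims it for all shapes.

Other inequalities have been known only for HPSD matrices. Settling conjectures of Johnson, Borcea and Br\"and\'en~\cite{BB} showed that the mixed determinant
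\begin{equation}\label{eq:mixed}
\sum_{I \subseteq [n]} \det(A_{I,I}) \det(B_{I^c,I^c})\, t^{|I|}
\end{equation}
of two HPSD matrices vanishes identically or has only real zeros, and that these zeros have an interlacing property. They deduced~\cite[Cor.\,3.1]{BB} that the numbers $m_k = \mean_1(A;(k,n-k))$ satisfy
\begin{equation}\label{eq:newton}
m_k^2 \geq m_{k-1} m_{k+1}
\end{equation}
and, when $A$ is nonsingular,
\begin{equation}\label{eq:maclaurin}
\left( \frac{m_k}{\det(A)} \right)^{k+1} \geq \left( \frac{m_{k+1}}{\det(A)} \right)^{k},
\end{equation}
for $k = 1,\dotsc,n-1$. Since $m_k = m_{n-k}$, these refine the case $r=2$ of (\ref{eq:bj}), from which the other cases follow. Skandera~\cite[\S 1]{SkHook} records that they are not known for TNN matrices.\footnote{Inequality (\ref{eq:maclaurin}) is printed in the opposite direction in \cite{SS} and \cite{SkHook}. The case $k = n-1$ and Fischer's inequality show that the direction above is the correct one.} They are not formal consequences of Stembridge's conjecture. For instance when $n=4$ and $B=A$, the polynomial (\ref{eq:mixed}) is a combination of $(1+t)^4$, $t(1+t)^2$, $t^2$ whose coefficients are monomial immanants, and an arbitrary nonnegative combination need not be log-concave.

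We will prove the following for TNN matrices.
\begin{enumerate}
\item Inequalities (\ref{eq:bj}) -- (\ref{eq:maclaurin}) hold with $\mean_p$ in place of $\mean_1$ for all $0 \leq p \leq \infty$ (Theorems~\ref{t:two} and \ref{t:main}). This range of $p$ is optimal, and the statement is false for HPSD matrices (Proposition~\ref{p:range}).
\item The polynomial (\ref{eq:mixed}) has only real zeros, and they interlace when the last row and column are deleted. Any number of factors is allowed (Theorem~\ref{t:real}). As a result we characterize the sequences $(m_0,\dotsc,m_n)$ which can occur. They are the same as for HPSD matrices (Corollary~\ref{c:char}).
\item The analog of (\ref{eq:newton}) for three blocks, which is true for HPSD matrices, fails by an arbitrarily large factor (Theorem~\ref{t:three}).
\end{enumerate}

In Section~\ref{s:sort} we prove a log-concavity theorem for functions on the Boolean lattice, building on work of Holtz~\cite{Holtz} and of Kahn and Neiman~\cite{KN}. In Section~\ref{s:match} we express principal minors as generating functions for perfect matchings. In Section~\ref{s:alt} we superimpose these matchings and obtain a positivity statement modeled on the Christoffel--Darboux identities of Heilmann and Lieb~\cite{HL} and Bencs~\cite{Bencs}. Section~\ref{s:main} contains the main results, the examples which limit them, and two open problems.

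\section{Set functions, sorting, and log-concavity}\label{s:sort}

Let $S$ be a finite set of positive integers. A \emph{set function on $S$} will be a map $f: 2^S \to \mathbb R_{\geq 0}$. Its rank sums and rank averages are
\begin{equation*}
s_k(f) \defeq \sum_{|I| = k} f(I), \qquad
\bar s_k(f) \defeq \binom{|S|}{k}^{-1} s_k(f).
\end{equation*}
Call $f$ \emph{symmetric} if $f(I) = f(S \ssm I)$ for all $I$.

For a finite set $X$ of positive integers define
\begin{equation*}
\pi_X(i) \defeq (-1)^{\#\{x \in X \,|\, x \leq i\}}.
\end{equation*}
Given $I, J \subseteq S$ with symmetric difference $D = I \sd J$, put
\begin{equation*}
\begin{aligned}
\odd(I,J) &\defeq (I \cap J) \cup \{ i \in D \,|\, \pi_D(i) = -1 \},\\
\even(I,J) &\defeq (I \cap J) \cup \{ i \in D \,|\, \pi_D(i) = 1 \}.
\end{aligned}
\end{equation*}
Thus the two new sets keep $I \cap J$ and receive the elements of $D$ in turn. For example, $I = \{1,2,3,6\}$ and $J = \{3,5\}$ become $\{1,3,5\}$ and $\{2,3,6\}$. This is the sorting operation used in \cite{LP}. Call $f$ \emph{sortable} if for all $I, J \subseteq S$ we have
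\begin{equation}\label{eq:sortable}
f(I) f(J) \leq f(\odd(I,J))\, f(\even(I,J)).
\end{equation}

For disjoint subsets $T, U$ of $S$, define a symmetric set function on $U$ by
\begin{equation*}
f_{T,U}(K) \defeq f(T \cup K)\, f(T \cup (U \ssm K)).
\end{equation*}

\begin{lem}\label{l:closure}
Let $f$, $g$ be sortable set functions on $S$, and let $p > 0$. Then $fg$, $f^p$, and all of the functions $f_{T,U}$ are sortable. Furthermore, $\{ k \,|\, s_k(f) > 0 \}$ is an interval of integers.
\end{lem}
\begin{proof}
Inequalities (\ref{eq:sortable}) may be multiplied and raised to positive powers. For $K, K' \subseteq U$ we have
\begin{equation*}
\begin{aligned}
\odd(T \cup K, T \cup K') &= T \cup \odd(K,K'),\\
\odd(U \ssm K, U \ssm K') &= U \ssm \even(K,K'),
\end{aligned}
\end{equation*}
and the same identities with $\odd$ and $\even$ interchanged. So both factors of $f_{T,U}$ are sortable. Finally, $\odd(I,J)$ and $\even(I,J)$ have cardinalities $\lceil \frac{|I|+|J|}2 \rceil$ and $\lfloor \frac{|I|+|J|}2 \rfloor$. Hence $\{ k \,|\, s_k(f) > 0 \}$ is closed under rounded midpoints and has no gaps.
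\end{proof}

For a set function $g$ on a set of even cardinality $2m \geq 2$, define
\begin{equation*}
\delta(g) \defeq s_{m-1}(g) - \frac{m}{m+1}\, s_m(g).
\end{equation*}
Thus $\delta(g) \leq 0$ means that $\bar s_{m-1}(g) \leq \bar s_m(g)$. The next inequality is the core of the proof of the main theorem of Kahn and Neiman~\cite[\S 2]{KN}; an argument of the same kind appears earlier in \cite{Holtz}. We include a short proof.

\begin{lem}\label{l:kn}
Let $f$ be any set function on an $n$-element set $S$, and let $1 \leq k \leq n-1$. Then
\begin{equation}\label{eq:kn}
s_{k-1}(f) s_{k+1}(f) - \frac{k(n-k)}{(k+1)(n-k+1)}\, s_k(f)^2
\leq \sum_{(T,U)} \delta(f_{T,U}),
\end{equation}
where the sum is over disjoint $T, U \subseteq S$ with $U \neq \emptyset$ and $2|T| + |U| = 2k$.
\end{lem}
\begin{proof}
Group pairs $(I,J)$ according to $T = I \cap J$ and $U = I \sd J$. This shows that the right-hand side of (\ref{eq:kn}) equals
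\begin{equation*}
s_{k-1}(f) s_{k+1}(f) - \sum_{|I| = |J| = k} \left( 1 - \frac{1}{|I \ssm J| + 1} \right) f(I) f(J).
\end{equation*}
Since $(k+1)(n-k+1) - k(n-k) = n+1$, we must prove that
\begin{equation}\label{eq:quadratic}
\sum_{|I| = |J| = k} \frac{f(I) f(J)}{|I \ssm J| + 1} \geq \frac{n+1}{(k+1)(n-k+1)}\, s_k(f)^2.
\end{equation}
The matrix of the quadratic form on the left has entries
\begin{equation*}
\frac{1}{|I \ssm J| + 1} = \int_0^1 y^{k - |I \cap J|}\, dy
= \sum_{W \subseteq I \cap J} \int_0^1 y^{k - |W|} (1-y)^{|W|}\, dy.
\end{equation*}
It is therefore a nonnegative combination of the rank one matrices $v_W v_W^\top$, where $v_W$ is the indicator vector of the $k$-sets containing $W$. So it is positive semidefinite. Each of its rows has sum
\begin{equation*}
\theta = \sum_{j} \binom kj \binom{n-k}{j} \frac{1}{j+1}
= \frac{1}{k+1} \sum_j \binom{k+1}{k-j} \binom{n-k}{j}
= \frac{1}{k+1} \binom{n+1}{k},
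\end{equation*}
so the constant vector is an eigenvector with eigenvalue $\theta$. Projecting onto this vector, we see that the left-hand side of (\ref{eq:quadratic}) is at least $\theta \binom nk^{-1} s_k(f)^2$. This is the right-hand side.
\end{proof}

Because the square of a sortable function is sortable, we may use Lemma~\ref{l:kn} to control its own right-hand side.

\begin{prop}\label{p:delta}
Every symmetric sortable set function $g$ on a set $S$ of cardinality $2m \geq 2$ satisfies $\delta(g) \leq 0$.
\end{prop}
\begin{proof}
Assume the result for all smaller positive values of $m$, if there are any. Apply Lemma~\ref{l:kn} to $g$ with $n = 2m$ and $k = m$. By Lemma~\ref{l:closure} and induction, the terms with $T \neq \emptyset$ are nonpositive. The only other term is $\delta(g_{\emptyset,S}) = \delta(g^2)$. Since $s_{m+1}(g) = s_{m-1}(g)$, the left-hand side of (\ref{eq:kn}) factors and we obtain
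\begin{equation}\label{eq:square}
\delta(g) \left( s_{m-1}(g) + \frac{m}{m+1}\, s_m(g) \right) \leq \delta(g^2).
\end{equation}
This holds for every symmetric sortable function on $S$.

Let $O = \odd(\emptyset,S)$, a set of cardinality $m$. For every $K \subseteq S$ we have
\begin{equation*}
g(K)^2 = g(K) g(S \ssm K) \leq g(O) g(S \ssm O) = g(O)^2.
\end{equation*}
Suppose that $\delta(g) > 0$. Then $g \neq 0$, and we may rescale so that $0 \leq g \leq 1$ and $g(O) = g(S \ssm O) = 1$. Now $s_m(g) \geq 2$, and
\begin{equation*}
s_{m-1}(g) > \frac{m}{m+1}\, s_m(g) \geq 1.
\end{equation*}
By (\ref{eq:square}) we have $\delta(g^2) \geq 2 \delta(g) > 0$. The function $g^2$ is again symmetric, sortable, and normalized as above. Repeating the argument gives $\delta(g^{2^j}) \geq 2^j \delta(g)$ for all $j$. This is impossible, since $\delta(g^{2^j}) \leq \binom{2m}{m-1}$.
\end{proof}

\begin{thm}\label{t:ulc}
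If $f$ is a sortable set function on an $n$-element set, then the sequence $\bar s_0(f), \dotsc, \bar s_n(f)$ is log-concave and has no internal zeros. If $f$ is also symmetric, then $\bar s_k(f) \geq \bar s_{k+1}(f)$ for $n/2 \leq k < n$.
\end{thm}
\begin{proof}
By Lemma~\ref{l:closure} and Proposition~\ref{p:delta}, the right-hand side of (\ref{eq:kn}) is nonpositive. The fraction on the left is $\binom{n}{k-1} \binom{n}{k+1} \binom nk^{-2}$, so we have $\bar s_{k-1}(f) \bar s_{k+1}(f) \leq \bar s_k(f)^2$. There are no internal zeros by Lemma~\ref{l:closure}. Thus the sequence is unimodal, and if it is symmetric then it is greatest in the middle.
\end{proof}

Log-concavity of the unnormalized sums $s_k(f)$ can be deduced from the discrete Pr\'ekopa--Leindler inequality of Klartag and Lehec~\cite{KL}. The binomial normalization in Theorem~\ref{t:ulc} is what we need for (\ref{eq:bj}).

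\section{Totally nonnegative matrices and perfect matchings}\label{s:match}

We will use three classical facts, all of which may be found in \cite{FJ}.
\begin{enumerate}
\item[(F1)] (Loewner, Whitney) Each nonsingular TNN matrix is a product of upper and lower bidiagonal matrices with nonnegative entries and positive diagonals.
\item[(F2)] (Whitney) Each TNN matrix is a limit of nonsingular TNN matrices.
\item[(F3)] (Jacobi's identity) If $B$ is nonsingular and TNN, then so is the matrix $B^\star$ with entries $(-1)^{i+j} (B^{-1})_{i,j}$, and we have $\det(B_{I^c,I^c}) = \det(B) \det(B^\star_{I,I})$.
\end{enumerate}

Let $A$ be a nonsingular $n \times n$ TNN matrix, and fix a factorization $A = F^{(1)} \cdots F^{(L)}$ as in (F1), with $L \geq 1$. Define a weighted bipartite graph $G(A)$ with white vertices $w_{\ell,i}$ and black vertices $b_{\ell,i}$, for $0 \leq \ell \leq L$ and $i \in [n]$, and with three kinds of edges:
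\begin{enumerate}
\item \emph{idle} edges $\{w_{\ell,i}, b_{\ell,i}\}$ of weight $1$,
\item \emph{step} edges $\{b_{\ell-1,i}, w_{\ell,j}\}$ of weight $F^{(\ell)}_{i,j}$, whenever this entry is nonzero,
\item \emph{marked} edges $e_i = \{b_{L,i}, w_{0,i}\}$ of weight $1$.
\end{enumerate}
This is the standard passage from a planar network, closed up around an annulus, to a dimer model. (See, e.g., \cite{P}.)

To draw $G(A)$, choose $2L+2$ rays from the origin and assign to them, in counterclockwise order, the families $w_{0,*}, b_{0,*}, \dotsc, w_{L,*}, b_{L,*}$. Place each vertex with second index $i$ at distance $i$ from the origin. Every edge joins consecutive rays, and since each $F^{(\ell)}$ is bidiagonal we can draw the edges without crossings. Let $\rho$ be one more ray, lying between those of $b_{L,*}$ and $w_{0,*}$. It crosses $e_1, \dotsc, e_n$ once each, in this order, and meets no other edge. It has the black endpoint of each $e_i$ on the same side.

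For a set $M$ of edges, let $\wgt(M)$ be the product of their weights, and let $I(M) = \{ i \,|\, e_i \in M \}$.

\begin{prop}\label{p:dimer}
For all $I \subseteq [n]$ we have $\det(A_{I,I}) = \sum \wgt(M)$, where the sum is over perfect matchings $M$ of $G(A)$ with $I(M) = I$. In particular, $\det(A_{I,I}) > 0$.
\end{prop}
\begin{proof}
Given $M$, let $K_\ell$ be the set of indices $i$ for which the idle edge $\{w_{\ell,i}, b_{\ell,i}\}$ is not in $M$. Then $K_0 = K_L = I(M)$, and the step edges of $M$ define bijections $K_{\ell-1} \to K_\ell$. As edges do not cross, these bijections preserve order. For the same reason, only the order preserving bijection can contribute to the minor $\det(F^{(\ell)}_{K_{\ell-1},K_\ell})$. The sum of weights is therefore
\begin{equation*}
\sum_{K_1,\dotsc,K_{L-1}} \det(F^{(1)}_{I,K_1}) \det(F^{(2)}_{K_1,K_2}) \cdots \det(F^{(L)}_{K_{L-1},I}),
\end{equation*}
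which is $\det(A_{I,I})$ by the Cauchy--Binet formula. The term in which every $K_\ell$ equals $I$ is positive.
\end{proof}

\section{Superimposed matchings and alternating partitions}\label{s:alt}

Fix $I, J \subseteq [n]$ and let $D = I \sd J$. Define $\sigma(i) = 1$ for $i \in I \ssm J$ and $\sigma(i) = -1$ for $i \in J \ssm I$. Call a partition of the set $D$ into blocks \emph{$(I,J)$-alternating} if
\begin{enumerate}
\item[(A1)] for each block $X$, the function $\sigma \pi_X$ is constant on $X$,
\item[(A2)] for distinct blocks $X$ and $Y$, the function $\pi_Y$ is constant on $X$.
\end{enumerate}
Condition (A1) says that the elements of a block, read in increasing order, belong alternately to $I$ and to $J$. Since $\pi_D$ is the product of the functions $\pi_Y$ over all blocks $Y$, in the presence of (A2) it is equivalent to
\begin{enumerate}
\item[(A3)] the function $\sigma \pi_D$ is constant on each block.
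\end{enumerate}

Let $M$, $M'$ be perfect matchings of $G(A)$ with $I(M) = I$ and $I(M') = J$. Then $M \sd M'$ is a union of vertex-disjoint cycles, and its marked edges are indexed by $D$. Let $\mathcal P(M,M')$ be the partition of $D$ in which $i$ and $j$ share a block when $e_i$ and $e_j$ lie on the same cycle. The following lemma plays the role that colorings of Temperley--Lieb diagrams play in \cite[\S 4]{SS}.

\begin{lem}\label{l:jordan}
The partition $\mathcal P(M,M')$ is $(I,J)$-alternating.
\end{lem}
\begin{proof}
The cycles are disjoint simple closed curves in the plane. The ray $\rho$ passes from one side of such a curve to the other exactly at the marked edges of that curve. Thus for a block $Y$ and an index $i \notin Y$, the sign $\pi_Y(i)$ tells us whether $e_i \cap \rho$ lies on the same side of the curve of $Y$ as the origin does. The curve of any other block $X$ lies entirely on one side. This proves (A2).

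Direct the edges of $M \ssm M'$ from black to white, and those of $M' \ssm M$ from white to black. This orients each curve. The interior of an oriented simple closed curve is always on its left or always on its right, and $\rho$ alternately enters and leaves the interior. Hence successive crossings of $\rho$ by one curve have opposite directions. The direction at $e_i$ is determined by $\sigma(i)$. This proves (A1).
\end{proof}

A first consequence is a known inequality, contained in the results of Fallat, Gekhtman, and Johnson~\cite{FGJ} and Skandera~\cite{SkIneq}.

\begin{prop}\label{p:sortable}
For $A$ TNN, the set function $I \mapsto \det(A_{I,I})$ is sortable.
\end{prop}
\begin{proof}
By (F2) we may assume that $A$ is nonsingular. Fix $I$, $J$, and consider a pair $(M,M')$ as above. By (A3), each block of $\mathcal P(M,M')$ has a well-defined sign $\sigma \pi_D$. Exchange the edges of $M$ and $M'$ along the cycles of all blocks of sign $+1$. In the new pair of perfect matchings, an edge $e_i$ with $i \in D$ belongs to the first matching exactly when $\pi_D(i) = -1$. So their marked edges are indexed by $\odd(I,J)$ and $\even(I,J)$. The exchange preserves $\wgt(M) \wgt(M')$ and $M \sd M'$. It is injective, because $I$, $J$, and $M \sd M'$ determine which cycles were exchanged. Now apply Proposition~\ref{p:dimer}.
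\end{proof}

In order to treat several matrices at once, we need to combine partitions. Recall that the \emph{join} of a family of partitions of $D$ is their finest common coarsening.

\begin{lem}\label{l:join}
The join of a nonempty family of $(I,J)$-alternating partitions is $(I,J)$-alternating.
\end{lem}
\begin{proof}
Let $X \neq Y$ be blocks of the join. Any two elements of $X$ are connected by a chain in which consecutive elements $i$, $j$ share a block of some partition $\mathcal P$ in the family. For such $i$, $j$ we have $\sigma(i) \pi_D(i) = \sigma(j) \pi_D(j)$, by (A3) for $\mathcal P$. The set $Y$ is a union of blocks of $\mathcal P$, none of which contains $i$ and $j$. So we also have $\pi_Y(i) = \pi_Y(j)$, by (A2) for $\mathcal P$. Thus the join satisfies (A2) and (A3).
\end{proof}

For $t \in \mathbb C$ define the closed convex cone
\begin{equation*}
\Gamma_t \defeq \{ \alpha + \beta t \,|\, \alpha, \beta \in \mathbb R_{\geq 0} \}.
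\end{equation*}
The proof of the next result adapts the Christoffel--Darboux argument for matching polynomials~\cite{HL}, which Bencs~\cite{Bencs} used to reprove the Chudnovsky--Seymour theorem~\cite{CS} on claw-free graphs. In those settings two configurations differ along paths and cycles. Here they may differ on a complicated connected set, and Lemma~\ref{l:join} provides the necessary balance.

\begin{prop}\label{p:cd}
Let $A^{(1)}, \dotsc, A^{(a)}$ be nonsingular $n \times n$ TNN matrices, with $a, n \geq 1$. Define $f(I) = \det(A^{(1)}_{I,I}) \cdots \det(A^{(a)}_{I,I})$, and
\begin{equation}\label{eq:PQ}
P(t) = \sum_{I \not\ni n} f(I)\, t^{|I|}, \qquad
Q(t) = \sum_{I \ni n} f(I)\, t^{|I|}.
\end{equation}
Then for all $t \in \mathbb C$ we have $Q(t) \overline{P(t)} \in \Gamma_t$.
\end{prop}
\begin{proof}
Take disjoint copies of $G(A^{(1)}), \dotsc, G(A^{(a)})$, and let $V$ be the union of their vertex sets. Define a hypergraph on $V$ by keeping all idle and step edges and, for each $i$, replacing the $a$ copies of $e_i$ by their union $\hat e_i$, a single edge of weight $1$. A \emph{perfect matching} of $W \subseteq V$ is a set $M$ of edges which partitions $W$. Write $I(M) = \{ i \,|\, \hat e_i \in M \}$, and define the real polynomial
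\begin{equation*}
Z_W(t) = \sum_M \wgt(M)\, t^{|I(M)|},
\end{equation*}
where the sum is over perfect matchings of $W$. A perfect matching $M$ of $V$ amounts to a sequence $(M_1,\dotsc,M_a)$ of perfect matchings of the $a$ graphs with $I(M_1) = \cdots = I(M_a)$. By Proposition~\ref{p:dimer} we thus have
\begin{equation}\label{eq:pairs}
Q(t) \overline{P(t)} = \sum_{(M,M')} \wgt(M) \wgt(M')\, t^{|I(M)|}\, \bar t^{\,|I(M')|},
\end{equation}
summed over pairs of perfect matchings of $V$ with $\hat e_n \in M \ssm M'$.

Given such a pair, consider the connected component of the hypergraph $M \cup M'$ which contains $\hat e_n$. Let $C$ be its vertex set, and let $N \subseteq M$ and $N' \subseteq M'$ be its edges. An edge common to $M$ and $M'$ forms a component by itself, so $N$ and $N'$ are disjoint perfect matchings of $C$. The component is made up of cycles of $M_1 \sd M'_1, \dotsc, M_a \sd M'_a$, two cycles being attached when they contain copies of the same marked edge. Therefore $I(N) \cup I(N')$ is a block of the join of $\mathcal P(M_1,M'_1), \dotsc, \mathcal P(M_a,M'_a)$. By Lemmas~\ref{l:jordan} and \ref{l:join}, its elements belong alternately to $I(N)$ and $I(N')$. Its greatest element $n$ belongs to $I(N)$, so
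\begin{equation}\label{eq:balance}
|I(N)| - |I(N')| \in \{0,1\}.
\end{equation}

Now fix a pair $(N,N')$ which arises in this way. The pairs $(M,M')$ which produce it are precisely $(N \cup R, N' \cup R')$, where $R$ and $R'$ are arbitrary perfect matchings of $V \ssm C$. Their total contribution to (\ref{eq:pairs}) is
\begin{equation*}
\wgt(N) \wgt(N')\, t^{|I(N)|}\, \bar t^{\,|I(N')|}\, \big| Z_{V \ssm C}(t) \big|^2.
\end{equation*}
By (\ref{eq:balance}) this is a nonnegative multiple of $1$ or of $t$.
\end{proof}

\section{Main results}\label{s:main}

We begin with products of two complementary minors. The case $p=1$ of the following theorem establishes (\ref{eq:newton}) and (\ref{eq:maclaurin}) for TNN matrices.

\begin{thm}\label{t:two}
Let $A$ be an $n \times n$ TNN matrix, let $0 \leq p \leq \infty$, and put $m_k = \mean_p(A;(k,n-k))$. Then (\ref{eq:newton}) holds for $k = 1,\dotsc,n-1$. If $A$ is nonsingular, so does (\ref{eq:maclaurin}).
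\end{thm}
\begin{proof}
Let $0 < p < \infty$. By Proposition~\ref{p:sortable} and Lemma~\ref{l:closure}, the function $g(I) = \det(A_{I,I})^p \det(A_{I^c,I^c})^p$ is sortable. Since $\bar s_k(g) = m_k^p$, Theorem~\ref{t:ulc} gives (\ref{eq:newton}). The cases $p = 0$ and $p = \infty$ follow by taking limits. If $A$ is nonsingular, then $k \mapsto \log(m_k/\det(A))$ is finite, concave, and zero at $k=0$. Its quotient by $k$ is thus weakly decreasing, which is (\ref{eq:maclaurin}).
\end{proof}

Now let $\lambda$ and $\mu$ be partitions of $n$, padded with zeros to a common length $r$. Write $\lambda \preceq \mu$ if $\lambda_1 + \cdots + \lambda_i \leq \mu_1 + \cdots + \mu_i$ for all $i$. The main theorem of \cite{SS} is the case $p=1$ of the next result. The reduction to two blocks in our proof is the same as theirs.

\begin{thm}\label{t:main}
Let $\lambda \preceq \mu$. For every sortable set function $f$ on $[n]$ we have
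\begin{equation}\label{eq:general}
\frac{1}{|\Pi(\lambda)|} \sum_{\Pi(\lambda)} f(I_1) \cdots f(I_r)
~\geq~
\frac{1}{|\Pi(\mu)|} \sum_{\Pi(\mu)} f(J_1) \cdots f(J_r).
\end{equation}
In particular, for every $n \times n$ TNN matrix $A$ and all $0 \leq p \leq \infty$ we have
\begin{equation}\label{eq:main}
\mean_p(A;\lambda) \geq \mean_p(A;\mu).
\end{equation}
\end{thm}
\begin{proof}
The majorization order is generated by moves which replace two parts $\lambda_i \geq \lambda_j \geq 1$ by $\lambda_i + 1$ and $\lambda_j - 1$. We may therefore assume that $\mu$ comes from $\lambda$ by one such move.

Each side of (\ref{eq:general}) is an expected value for a uniformly random ordered set partition. The blocks in positions other than $i$ and $j$ have the same joint distribution on both sides. Condition on these blocks, and let $U$ be the set of elements which they do not cover. The two conditional expectations are a common nonnegative factor times
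\begin{equation*}
\bar s_{\lambda_i}(f_{\emptyset,U}) \qquad \text{and} \qquad \bar s_{\lambda_i + 1}(f_{\emptyset,U}),
\end{equation*}
respectively. The function $f_{\emptyset,U}$ is symmetric and sortable, and $|U|/2 \leq \lambda_i < |U|$. By Theorem~\ref{t:ulc} the first number is at least the second. This proves (\ref{eq:general}).

Taking $f(I) = \det(A_{I,I})^p$ gives (\ref{eq:main}) for $0 < p < \infty$, and the two remaining cases are limits.
\end{proof}

By Lemma~\ref{l:closure}, we may also apply (\ref{eq:general}) to any product of positive powers of principal minors of several TNN matrices. On the other hand, we can neither enlarge the range of $p$ nor pass to HPSD matrices.

\begin{prop}\label{p:range}
Let $\lambda = (2,2)$ and $\mu = (3,1)$. For each $p < 0$, inequality (\ref{eq:main}) fails for some nonsingular TNN matrix. For $p = 4$, it fails for some real positive semidefinite matrix.
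\end{prop}
\begin{proof}
Let $A$ be the direct sum of two copies of
$\left[ \begin{smallmatrix} 1 & 1-d \\ 1 & 1 \end{smallmatrix} \right]$, where $0 < d < 1$. Every product of type $\mu$ equals $d$, while one third of the products of type $\lambda$ equal $d^2$. For $p < 0$ and small $d$ we thus have
$\mean_p(A;\lambda) \leq 3^{-1/p} d^2 < d = \mean_p(A;\mu)$.

Next let $A$ be the Gram matrix of the standard basis of $\mathbb R^3$ together with $(1,1,1)/\sqrt 3$. The products of type $\mu$ are $1, \frac13, \frac13, \frac13$, and those of type $\lambda$ all equal $\frac23$. So $\mean_4(A;\lambda)^4 = \frac{16}{81} < \frac{21}{81} = \mean_4(A;\mu)^4$.
\end{proof}

For integer exponents, log-concavity is explained by a stronger property. The case $a = b = 1$ of the next theorem concerns the mixed determinant (\ref{eq:mixed}). The case $a=1$, $b=0$ recovers the classical fact that the eigenvalues of a TNN matrix are real.

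\begin{thm}\label{t:real}
Let $A^{(1)}, \dotsc, A^{(a)}, B^{(1)}, \dotsc, B^{(b)}$ be $n \times n$ TNN matrices, and define
\begin{equation*}
Z(t) = \sum_{I \subseteq [n]} t^{|I|} \prod_{j=1}^a \det(A^{(j)}_{I,I}) \prod_{j=1}^b \det(B^{(j)}_{I^c,I^c}).
\end{equation*}
\begin{enumerate}
\item Either $Z$ vanishes identically, or all of its zeros are real and nonpositive.
\item Suppose that the matrices are nonsingular, and define $\tilde Z$ in the same way after deleting the last row and column of each. Then the zeros $z_i$ of $Z$ and $\tilde z_i$ of $\tilde Z$ satisfy
\begin{equation*}
z_1 \leq \tilde z_1 \leq z_2 \leq \cdots \leq \tilde z_{n-1} \leq z_n < 0.
\end{equation*}
\end{enumerate}
\end{thm}
\begin{proof}
Including identity matrices if necessary, we may assume that $a, b \geq 1$. Write $Z = P + Q$, where $P$ collects the terms with $n \notin I$ and $Q$ those with $n \in I$.

(1) By (F2) and Hurwitz's theorem it suffices to consider nonsingular matrices. By (F3) we may then replace each $\det(B^{(j)}_{I^c,I^c})$ by a positive constant times a principal minor indexed by $I$. So for this part we may take $b = 0$, with $P$ and $Q$ as in (\ref{eq:PQ}).

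We use induction on $n$, noting that $Z = 1$ when $n=0$. Let $t \in \mathbb C \ssm (-\infty,0]$. The polynomial $P$ is the one associated to the leading $(n-1) \times (n-1)$ submatrices, which are TNN and, by Proposition~\ref{p:dimer}, nonsingular. Hence $P(t) \neq 0$. By Proposition~\ref{p:cd} we have
\begin{equation*}
Z(t) \overline{P(t)} = |P(t)|^2 + \alpha + \beta t
\end{equation*}
for some $\alpha, \beta \geq 0$. If $\beta = 0$, this number is positive. If $\beta > 0$, it is nonzero because $t \notin (-\infty,0]$. Thus $Z(t) \neq 0$.

(2) Fix $t$ in the open upper half-plane. By (F3) and Proposition~\ref{p:cd}, we have $Q(t) \overline{P(t)} \in \Gamma_t$ for all choices of nonsingular TNN matrices $A^{(j)}$, $B^{(j)}$. Adding $y > 0$ to the $(n,n)$ entry of such a matrix leaves it nonsingular and TNN, since each minor is unchanged or increases by $y$ times a smaller minor.

Do this to every $B^{(j)}$. Then $Q$ does not change, and $y^{-b} P$ tends to $\tilde Z$ as $y \to \infty$. Since $\Gamma_t$ is closed, we obtain $Q(t) \overline{\tilde Z(t)} \in \Gamma_t$.

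Do it instead to every $A^{(j)}$. Then $P$ does not change, and $y^{-a} Q$ tends to $t \tilde Z$. We obtain $t \tilde Z(t) \overline{P(t)} \in \Gamma_t$. Conjugating, and then multiplying by $t/|t|^2$, gives $P(t) \overline{\tilde Z(t)} \in \Gamma_t$.

Adding the two conclusions, we have $Z(t) \overline{\tilde Z(t)} \in \Gamma_t$. Therefore the real rational function $Z/\tilde Z$ has nonnegative imaginary part on the upper half-plane. The zeros and poles of such a function, in lowest terms, are real and simple and alternate. Since $Z$ and $\tilde Z$ have positive coefficients, only real zeros, and degrees $n$ and $n-1$, the claim follows.
\end{proof}

Theorem~\ref{t:real} leaves no further restriction on the averages $\mean_1(A;(k,n-k))$.

\begin{cor}\label{c:char}
For $n \geq 1$ and a real polynomial $Z(t) = c_0 + c_1 t + \cdots + c_n t^n$, the following are equivalent.
\begin{enumerate}
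\item $Z(t) = \sum_I \det(A_{I,I}) \det(A_{I^c,I^c})\, t^{|I|}$ for some $n \times n$ TNN matrix $A$.
\item The same holds for some $n \times n$ HPSD matrix $A$.
\item We have $c_k = c_{n-k} \geq 0$ for all $k$, and $Z$ is zero or has only real zeros.
\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{t:real} shows that (1) implies (3), and the theorem of Borcea and Br\"and\'en on (\ref{eq:mixed}) shows that (2) implies (3). Assume (3). If $Z = 0$, take $A = 0$. Otherwise the nonzero roots of $Z$ are negative, and reciprocal roots have equal multiplicities. So $Z$ is a positive constant times a product of factors $1+t$, $t$, and $1 + \theta t + t^2$ with $\theta > 2$, where $n$ is the number of factors of the first kind plus twice the number of the others. The matrix $[1]$ produces $1+t$, and
$\left[ \begin{smallmatrix} 1 & y \\ y & 1 \end{smallmatrix} \right]$
produces $(1-y^2)(1+t^2) + 2t$. With $0 < y \leq 1$ we obtain all of the required factors up to positive constants. Direct sums multiply these polynomials. A positive multiple of the appropriate direct sum is both TNN and HPSD, and produces $Z$.
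\end{proof}

It is natural to hope that the agreement between the two classes extends to more blocks, so that (\ref{eq:bj}) would always be refined by a log-concavity inequality. For $A$ HPSD, Borcea and Br\"and\'en~\cite{BB} show that the polynomial $\sum \prod_j \det(A_{I_j,I_j})\, t_j^{|I_j|}$, summed over all ordered set partitions with $r$ blocks, is real stable or zero. Extracting a coefficient in $t_3$ and applying Newton's inequalities, one finds for instance that
\begin{equation}\label{eq:three}
\mean_1(A;(5,3,1))^2 \geq \mean_1(A;(6,2,1))\, \mean_1(A;(4,4,1)).
\end{equation}
For TNN matrices, no constant factor can make this true.

\begin{thm}\label{t:three}
There are $9 \times 9$ TNN matrices $\{ A_\varepsilon \,|\, \varepsilon > 0 \}$ such that for each $0 < p \leq \infty$ we have
\begin{equation*}
\lim_{\varepsilon \to 0}\;
\frac{\mean_p(A_\varepsilon;(5,3,1))^2}
{\mean_p(A_\varepsilon;(6,2,1))\, \mean_p(A_\varepsilon;(4,4,1))} = 0.
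\end{equation*}
\end{thm}
\begin{proof}
Let $A_\varepsilon = C \oplus R_\varepsilon$, where
\begin{equation*}
C = \begin{bmatrix}
1 & 1 & 0 & 0 & 0 & 0\\
1 & 2 & 1 & 1 & 1 & 0\\
0 & 1 & 1 & 1 & 1 & 0\\
0 & 1 & 1 & 1 & 1 & 0\\
0 & 0 & 1 & 1 & 2 & 1\\
0 & 0 & 0 & 0 & 1 & 1
\end{bmatrix},
\qquad
R_\varepsilon = \begin{bmatrix}
1 & 1 & 1\\
1 & 1 & 1\\
1 & 1 & 1 + \varepsilon
\end{bmatrix}.
\end{equation*}
The matrix $R_\varepsilon$ is TNN. So is the matrix $C_0$ obtained from the $4 \times 4$ matrix of ones by changing its lower left entry to $0$, since it has rank $2$ and its minors of order $2$ are $0$ or $1$. Let $C_1$ be the $2 \times 2$ matrix of ones. To obtain $C$ from $C_1 \oplus C_0 \oplus C_1$, replace rows $2$, $3$ by their sum, replace rows $6$, $7$ by their sum, and treat the columns likewise. Summing adjacent rows or columns preserves total nonnegativity, so $C$ and $A_\varepsilon$ are TNN.

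We claim that $\det(C_{I,I}) \det(C_{I^c,I^c}) = 0$ whenever $|I| = 4$. Rows $3$ and $4$ of $C$ are equal, so this is clear if $\{3,4\}$ lies in $I$ or in $I^c$. Otherwise $I$ contains one of $3$, $4$ together with $\{1,2\}$ or $\{5,6\}$. But row $2$ is the sum of row $1$ and row $3$ (or $4$), and column $5$ is the sum of column $6$ and column $3$ (or $4$). So $\det(C_{I,I}) = 0$, proving the claim.

Consider an ordered set partition of $[9]$ of type $(5,3,1)$. If $7$, $8$, $9$ lie in three different blocks, then it induces a partition of $[6]$ of type $(4,2,0)$, and its product of minors is $0$. If not, the product includes a principal minor of $R_\varepsilon$ of order at least $2$, which is $0$ or $\varepsilon$. Hence $\mean_p(A_\varepsilon;(5,3,1)) = O(\varepsilon)$.

The principal minors of $C$ indexed by $\{1,2,5,6\}$, $\{1,3,5\}$, $\{2,4,6\}$ all equal $1$. Therefore the ordered set partitions
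\begin{equation*}
(\{1,2,5,6,8,9\}, \{3,7\}, \{4\}), \qquad (\{1,3,5,7\}, \{2,4,6,8\}, \{9\})
\end{equation*}
have products $\varepsilon$ and $1 + \varepsilon$. The denominator in the theorem is thus at least a positive constant times $\varepsilon$, while the numerator is $O(\varepsilon^2)$.
\end{proof}

Finally, we compare the exponents allowed in our results. For $A$ TNN consider
\begin{equation}\label{eq:power}
\sum_{I \subseteq [n]} \det(A_{I,I})^p\, t^{|I|}.
\end{equation}
By Theorem~\ref{t:ulc} its coefficients satisfy Newton's inequalities for every real $p > 0$. By Theorem~\ref{t:real} its zeros are real when $p$ is a positive integer. The second statement does not extend to all real $p$.

\begin{prop}\label{p:fractional}
If $0 < p < 1$ or $1 < p < 2$, then (\ref{eq:power}) has nonreal zeros for some TNN matrix $A$.
\end{prop}
\begin{proof}
For $0 < y < 1$ and $\varepsilon > 0$ consider the matrices
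\begin{equation*}
\begin{bmatrix}
1 & 1 & 0\\
\varepsilon & 2\varepsilon & \varepsilon\\
0 & 1 & 1
\end{bmatrix},
\qquad
\begin{bmatrix}
1 & y & 0 & 0\\
\varepsilon & \varepsilon & \varepsilon(1-y) & 0\\
0 & \varepsilon(1-y) & \varepsilon & \varepsilon\\
0 & 0 & y & 1
\end{bmatrix}.
\end{equation*}
They are tridiagonal with nonnegative entries and nonnegative principal minors, and so are TNN. Both are singular. Put $w = \varepsilon^p$.

For the first matrix, (\ref{eq:power}) is $1 + (2 + 2^p w) t + (1 + 2w) t^2$. Its discriminant $4w(2^p - 2) + 4^p w^2$ is negative when $p < 1$ and $w$ is small.

For the second, put $u = wt$, $a = (1-y)^p$, $b = (2y - y^2)^p$, and $c = (y - y^2)^p$. Grouping terms by $I \cap \{1,4\}$, we find that (\ref{eq:power}) equals $Z = \alpha + 2\beta t + \gamma t^2$, where
\begin{equation*}
\alpha = 1 + 2u + bu^2, \qquad \beta = 1 + (1+a)u + cu^2, \qquad \gamma = 1 + 2au.
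\end{equation*}
We have $\beta^2 - \alpha\gamma = h u^2 + O(u^3)$ with $h = (1-a)^2 + 2c - b$. If $1 < p < 2$, then $h = -(2^p - 2) y^p + o(y^p)$ as $y \to 0$, so we may fix $y$ with $h < 0$. For small $w$, the expression $\gamma Z = (\gamma t + \beta)^2 - (\beta^2 - \alpha\gamma)$ is then positive for all $t \in [-2,-\frac12]$. But $Z$ tends to $(1+t)^2$ as $w \to 0$, so two of its zeros tend to $-1$. These zeros are not real.
\end{proof}

We have not been able to decide the remaining exponents, or to find a statement about real zeros for three or more blocks which avoids the obstruction in Theorem~\ref{t:three}.

\begin{prob}
Decide whether the following polynomials, when nonzero, have only real zeros for every TNN matrix $A$:
\begin{enumerate}
\item the polynomial (\ref{eq:power}), for nonintegral $p > 2$,
\item the polynomial $\sum \det(A_{I_1,I_1}) \cdots \det(A_{I_r,I_r})\, t^{|I_1|}$, for $r \geq 3$, where the sum is over all ordered set partitions of $[n]$ into $r$ possibly empty blocks.
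\end{enumerate}
\end{prob}

\end{document}
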